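\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Salt}{\mathcal{S}_{\rm alt}}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\norm}[1]{\lVert #1\rVert^2}
\DeclareMathOperator{\sys}{sys}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repA}{Theorem \ref{thm:computable}}
\newtheorem*{repC}{Theorem \ref{thm:common}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\thmcomputable}{The set $\Salt(K)$ can be computed by an algorithm from a diagram of $K$.}
\newcommand{\thmcommon}{Let $K$ and $K'$ be knots in $S^3$ and set $Q(K,K')=100\max\{B(K),B(K')\}$. If $S^3_{p/q}(K)\cong S^3_{p/q}(K')$ and $q>Q(K,K')$, then $K=K'$.}

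\begin{document}

\title{A short proof that alternating surgery slopes are computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Kegel and McCoy proved that one can compute which surgeries on a knot in $S^3$ are double branched covers of alternating links. They deduced this from a structure theorem for the set of such slopes. We give simpler proofs of both theorems. Computability is obtained without the structure theorem and without calculating any lattice: one computes a single integer and then tests finitely many slopes. The main step is a two-case proof of an effective bound for the surgeries shared by distinct knots. For the structure theorem, the analysis of obtuse superbases is replaced by a direct argument about flows along parallel edges of a graph.
\end{abstract}

\keywords{Dehn surgery, alternating surgeries, characterizing slopes, changemaker lattices}

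\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Write $\Sigma(D)$ for the double cover of $S^3$ branched along the link with diagram $D$. The \textbf{alternating surgery slopes} of a knot $K\subset S^3$ are the $r\in\Q$ such that $S^3_r(K)\cong\Sigma(D)$ with $D$ alternating. They form a set $\Salt(K)$. It is easy to decide whether one given slope lies in $\Salt(K)$, but the set may be infinite. Our purpose is to give a simpler proof of the following theorem of Baker, Kegel and McCoy \cite[Theorem~1.1]{BKM}.

\begin{thm}\label{thm:computable}
\thmcomputable
\end{thm}

For the unknot the output is $\Q$. For any other knot it is a finite list of slopes and of intervals $I_n=[n,n+1]\cap\Q$ with $n\in\Z$.

In \cite{BKM} this is derived from a structure theorem \cite[Theorem~1.2]{BKM}. Our proof does not need that theorem, but we give a simpler proof of it as well. It involves the class $\D$ of knots built from unknotting crossings of alternating diagrams (\S\ref{sec:D}), and a tuple of integers determined by the Alexander polynomial $\Delta_K$, called the stable coefficients (\S\ref{sec:structure}).

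\begin{thm}\label{thm:structure}
Suppose that the non-trivial knot $K$ has a positive alternating surgery slope. Let $\rho_1\leq\dots\leq\rho_\ell$ be its stable coefficients and put
\begin{equation}\label{eq:N}
N=\sum_{i=1}^\ell\rho_i^2+\max_{1\leq j\leq\ell}\Big(\rho_j-\sum_{i<j}\rho_i\Big).
\end{equation}
Then exactly one of the following describes $K$.
\begin{enumerate}
\item\label{it:cable} $K\in\D$ is a cable or torus knot with reducing slope $N$, and $\Salt(K)=I_{N-1}\cup I_N$.
\item\label{it:noncable} $K$ is any other knot in $\D$, and $\Salt(K)=I_{N-1}$.
\item\label{it:nopoly} No knot in $\D$ has Alexander polynomial $\Delta_K$, and $\Salt(K)\subseteq\{N-1,N\}$.
\item\label{it:poly} $K\notin\D$, but $\Delta_K=\Delta_{K'}$ for some $K'\in\D$. The set $\Salt(K)$ is then finite and contained in $\Salt(K')$, and a bound on its denominators can be computed from $K$.
\end{enumerate}
\end{thm}

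\subsection{Surgeries shared by two knots}
McCoy showed that every non-integer alternating surgery with slope in $I_n$, $n\geq1$, is also realized by a knot from an explicit finite list \cite{Mc15}. The difficulty in Theorem~\ref{thm:computable} is to bound the denominators of the slopes at which $K$ can imitate a different knot on this list. In Definition~\ref{def:B} we compute an integer $B(K)$ from the JSJ pieces of the exterior of $K$, and in the appendix we prove the following.

\begin{thm}\label{thm:common}
\thmcommon
\end{thm}

Consequently a single alternating slope with large denominator forces its whole unit interval to be alternating. This reduces Theorem~\ref{thm:computable} to finitely many tests.

\subsection{Comparison with previous work}
Like \cite{BKM}, we take as given McCoy's earlier theorems on alternating surgeries, the effective Dehn filling theorem of Futer, Purcell and Schleimer \cite{FPS}, and the standard algorithms for $3$-manifolds. No result of \cite{BKM} is assumed. There are three simplifications.

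First, the algorithm of \cite{BKM} calculates stable coefficients and $N$, searches $\D$ for a matching Alexander polynomial, tests two knots for isotopy, and branches according to Theorem~\ref{thm:structure}. Ours does none of these things. It rests on Lemma~\ref{lem:interval}, whose qualitative form appears in \cite[\S9]{BKM}.

Second, a bound as in Theorem~\ref{thm:common} is proved in \cite[Appendix~A]{BKM} by separate arguments for hyperbolic, composite and cable pieces, followed by a case analysis on companions. Torus knots and their cables are handled there by the characterizing slope theorems of McCoy \cite{Mc20} and Sorya \cite{So}. Sorya and Wakelin \cite{SW} obtain the stronger result that the bound can be made independent of $K'$, again building on those theorems. We use no characterizing slope theorem except the one for the unknot. We ask only whether the core of the surgery can be recognized in the surgered manifold. If neither core can, then both knots are cables with the same cabling slope, and a short calculation finishes the proof. The ingredients are known. Short geodesics were used in this way by Lackenby \cite{La19}, and exceptional fibers in \cite{Mc20,So,BKM}. The final divisibility argument is the fiber-longitude calculation of \cite{BKM}. What is new is the division into cases.

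Third, the main work behind Theorem~\ref{thm:structure} concerns the slope $N+1$; see also \cite[Remark~1.4]{Mc17}. In \cite[\S\S4--5]{BKM} one normalizes an obtuse superbase, sorts its vertices into seven types, and modifies it twice. We pass to the planar dual graph, where no normalization or modification is needed (Proposition~\ref{prop:slack}). The changemaker test vectors in that argument are of the kind used in \cite{GrLRP,Mc17,BKM}, and the deduction of Theorem~\ref{thm:structure} from it follows \cite[\S9]{BKM}.

The proof of Theorem~\ref{thm:computable} consists of \S\ref{sec:D}, \S\ref{sec:computable} and the appendix. Part~\ref{part:lattices} is used only for Theorem~\ref{thm:structure}. We do not revisit the census calculations or the genus bounds of \cite{BKM}.

\subsection*{Conventions}
Slopes $p/q$ are in lowest terms with $q>0$. For manifolds, $\cong$ denotes orientation-preserving homeomorphism. Knots are unoriented and taken up to isotopy, and $X_K$ is the exterior of $K$. The cable $C_{a,b}(J)$ has winding number $b\geq2$ and $\gcd(a,b)=1$. Non-trivial torus knots count as cables of the unknot. We will use Gordon's formula \cite[Corollary~7.3]{Go}
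\begin{equation}\label{eq:cable}
S^3_{p/q}(C_{a,b}(J))\cong S^3_{p/(qb^2)}(J)\qquad\text{if }|p-abq|=1.
\end{equation}

\part{Changemaker lattices and flows}\label{part:lattices}

\section{Flow lattices}
Let $\Gamma$ be a finite graph without loops, with its edges oriented arbitrarily. Its \textbf{flow lattice} is $F(\Gamma)=H_1(\Gamma;\Z)\subseteq\Z^{E(\Gamma)}$, where the edges are orthonormal. We write $x(f)$ for the value of a flow $x$ on an edge $f$. A \textbf{cycle} is the unit flow around an embedded oriented circle. A lattice is \textbf{planar} if it is isomorphic to the flow lattice of a planar graph. The next lemma is standard; compare \cite[\S3]{GrLRP} and \cite[\S3]{Mc15}.

\begin{lem}\label{lem:cycle}
Let $z\in F(\Gamma)$ be non-zero.
\begin{enumerate}[label=(\alph*)]
\item $z$ is a cycle if and only if $x\cdot(z-x)<0$ for every flow $x\neq0,z$.
\item Suppose that $z$ is a cycle and that $x$ is a flow with $x\cdot(z-x)\geq-1$. If $f$ is an edge with $z(f)=0$ and $x(f)\neq0$, then $z$ passes through both ends of $f$.
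\end{enumerate}
\end{lem}
\begin{proof}
Let $z$ be a cycle. Every term of $x\cdot(z-x)=\sum_fx(f)(z(f)-x(f))$ is at most $0$, and an edge off $z$ contributes $-x(f)^2$. If the sum vanishes, then $x$ is a multiple of $z$, and so equals $0$ or $z$. In (b), $f$ is the only edge off $z$ on which $x$ is non-zero, so conservation of $x$ puts both its ends on $z$.

Conversely, by following the direction of a non-zero flow $z$ we find a cycle $x$ with $x\cdot(z-x)\geq0$. The condition in (a) then gives $z=x$.
\end{proof}

\section{Changemaker lattices}
A vector $\sigma\in\Z^m$ with non-decreasing positive entries is a \textbf{changemaker} if $\sigma_j\leq1+\sum_{i<j}\sigma_i$ for all $j$. By induction, each integer from $0$ to $\sum_{i<j}\sigma_i$ is then the sum of some of $\sigma_1,\dots,\sigma_{j-1}$. The entries greater than $1$ are the \textbf{stable coefficients} $\urho=(\rho_1,\dots,\rho_\ell)$. If $\urho$ is non-empty, then $k$ ones followed by $\urho$ form a changemaker exactly when $k+1\geq\max_j(\rho_j-\sum_{i<j}\rho_i)$. With $N$ as in \eqref{eq:N}, this says that $\norm{\sigma}\geq N-1$.

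Let $r\geq1$ be rational, and let $\sigma$ be the changemaker with stable coefficients $\urho$ and $\norm{\sigma}=\lfloor r\rfloor$, if there is one. The \textbf{changemaker lattice} $L_r=L_r(\urho)$ is defined as follows \cite[\S2.1]{Mc17}. If $r\in\Z$, then $L_r=\sigma^\perp\subset\Z^m$. Otherwise write $r=[a_0,\dots,a_l]^-$ as a negative continued fraction with all $a_i\geq2$, and put $m_i=\sum_{j=1}^i(a_j-1)$. Adjoin orthonormal vectors $u_0,\dots,u_{m_l}$ to $\Z^m$. Then $L_r$ is the orthogonal complement of
\[
\sigma+u_0\qquad\text{and}\qquad -u_{m_{i-1}}+u_{m_{i-1}+1}+\dots+u_{m_i}\quad(1\leq i\leq l).
\]
Thus, for non-empty $\urho$, the lattice $L_r$ exists if and only if $r\geq N-1$. It has no vectors of norm one.

We need only one family explicitly. Let $\norm{\sigma}=n$ and $q\geq1$. Since $n+1/q=[n+1,2,\dots,2]^-$ with $q-1$ twos, projection to $\Z^m$ gives
\begin{equation}\label{eq:family}
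L_{n+1/q}\cong\big(\Z^m,\ y\mapsto\norm{y}+q(\sigma\cdot y)^2\big).
\end{equation}
The idea of using large denominators to make the coefficients unique is taken from \cite[Chapter~7]{Mc16}.

\begin{lem}\label{lem:rigid}
If $L_{n+1/q}(\urho)\cong L_{n+1/q}(\urho')$ for infinitely many $q$, then $\urho=\urho'$.
\end{lem}
\begin{proof}
For large $q$, the vectors of norm less than $q$ in \eqref{eq:family} span $\sigma^\perp$, and likewise for $\sigma'$. An isometry $\phi$ therefore satisfies $\sigma'\cdot\phi(y)=\pm\sigma\cdot y$, since both functionals map onto $\Z$. Hence it also preserves $\norm{y}$. So $\phi$ is a signed permutation taking $\sigma$ to $\pm\sigma'$.
\end{proof}

The lattices in the next proposition are called very slack in \cite{BKM}.

\begin{prop}\label{prop:slack}
Let $\urho$ be non-empty, and suppose that $L_n$ is planar for some integer $n\geq N+1$. Then $n=N+1$, the lattice $L_{N+1/q}$ is planar for every $q\geq2$, and $L_N$ is the orthogonal sum of two non-zero planar lattices.
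\end{prop}
\begin{proof}
Identify $L_n=\sigma^\perp\subset\Z^m$ with $F(\Gamma)$, where $\Gamma$ is connected and planar. An element $x$ then has coordinates $x_i=x\cdot e_i$ in $\Z^m$ as well as edge values $x(f)$. Let $k$ be the number of ones in $\sigma$. Since $n-2\geq N-1$, the vector $(\sigma_3,\dots,\sigma_m)$ is a changemaker and $k\geq\rho_1+1\geq3$.

\medskip\noindent\emph{Step 1: The ones in $\sigma$ correspond to parallel edges.}
The vectors $e_1-e_i$, for $2\leq i\leq k$, have norm two, so they are bigons in $\Gamma$. Their pairwise products are $1$, so they all have the same two vertices $s,t$. Name these so that the edge $f_1$ common to the first two bigons is traversed from $s$ to $t$, and orient all $st$-edges this way. The first two bigons are $f_1-f_2$ and $f_1-f_3$. A bigon $f-f'$ having product $1$ with both must have $f=f_1$. We obtain distinct edges $f_1,\dots,f_k$ from $s$ to $t$ with $e_i-e_j=f_i-f_j$. It follows that
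\[
\theta(x)=x_i-x(f_i)\qquad(1\leq i\leq k)
\]
is independent of $i$. This linear functional vanishes on each $f_i-f_j$.

\medskip\noindent\emph{Step 2: $\theta\neq0$ and $n=N+1$.}
Let $z=e_1+\dots+e_{\rho_1}-e_{k+1}\in L_n$. If $x\in L_n$ and $x\cdot(z-x)\geq0$, then $x_i\in\{0,z_i\}$ for all $i$, so $x\in\{0,z\}$. By Lemma~\ref{lem:cycle}, $z$ is a cycle. No cycle traverses two of the $f_i$ in the same direction. As $z(f_1)=z(f_2)=1-\theta(z)$, this gives $\theta(z)=1$. Then $z(f_i)=-1$ for $\rho_1<i\leq k$, and so $k=\rho_1+1$. Therefore $n=k+\sum\rho_i^2\leq N+1$.

\medskip\noindent\emph{Step 3: A cycle $z$ with $z_1,\dots,z_k>0$ has $z_1=\dots=z_k=1$ and passes through both $s$ and $t$.}
Since $\sigma\cdot z=0$, there is a least $j$ with $z_j\leq0$, and $j>k$. Choose $A\subseteq\{3,\dots,j-1\}$ with $\sigma_j-1=\sum_{i\in A}\sigma_i$, and let $x=e_1-e_j+\sum_{i\in A}e_i\in L_n$. We have $x\neq0,z$ because $x_1=1$ and $x_2=0$. Thus
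\[
-1\geq x\cdot(z-x)=(z_1-1)-(z_j+1)+\sum_{i\in A}(z_i-1)\geq z_1-2\geq-1.
\]
So $z_1=1$, and by symmetry $z_1=\dots=z_k=1$. The values $z(f_i)$ are then equal, hence zero. But $x(f_1)-x(f_2)=1$, so Lemma~\ref{lem:cycle}(b) applies to $f_1$ or to $f_2$.

\medskip\noindent\emph{Step 4: $x_1$ is the net flow through a subgraph.}
By a \emph{branch} we mean the closure of a component of the topological space $\Gamma\setminus\{s,t\}$, other than $f_1,\dots,f_k$. A branch $H$ is either a single edge, or it contains no $st$-edge and has a spanning tree in which $s$ and $t$, when present, are leaves. So $F(H)$ is spanned by cycles that miss $s$ or miss $t$. Such a cycle $z$ has $z_1=\dots=z_k=\theta(z)$. Applying Step 3 to $\pm z$ shows that $\theta$ vanishes on $F(H)$.

If $H$ contains both $s$ and $t$, let $z^H$ be a cycle consisting of $f_1$ and a path in $H$ from $t$ to $s$. Its first $k$ coordinates are $(\varepsilon+1,\varepsilon,\dots,\varepsilon)$, where $\varepsilon=\theta(z^H)$. Step 3, applied to $\pm z^H$, gives $\varepsilon\in\{0,-1\}$.

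Let $\phi_H(x)$ be the net flow of $x$ out of $s$ along $H$. Summing over the branches that contain $s$ and $t$, the flow $x+\sum_H\phi_H(x)z^H$ has zero net flow through every branch. It is therefore a sum of flows in single branches and of bigons $f_i-f_j$, and $\theta$ vanishes on it. Hence
\[
x_1=x(f_1)+\theta(x)=x(f_1)+\sum_{H:\ \theta(z^H)=-1}\phi_H(x).
\]
Let $\Gamma_1$ be the union of $f_1$ and the branches in the last sum, and let $\Gamma_2$ be the union of all other edges. These subgraphs meet in $\{s,t\}$, and $x_1$ is the net flow of $x$ out of $s$ along $\Gamma_1$.

\medskip\noindent\emph{Step 5: Conclusion.}
We now have $L_N=\{x\in L_{N+1}:x_1=0\}=F(\Gamma_1)\oplus F(\Gamma_2)$. The first summand is non-zero because $\theta\neq0$, and the second contains $f_2-f_3$.

Draw $\Gamma_1$ and $\Gamma_2$ separately in the plane with $f_1$ and $f_2$ on their outer faces, and join them at $t$. Both copies of $s$ are on the outer face, so connecting them by a path of $q-1$ edges gives a planar graph. Contracting the path identifies its flows with those of $\Gamma$, and the flow along the path is $\pm x_1$. Its flow lattice is thus $L_{N+1}$ with the form $\norm{x}+(q-1)x_1^2$. By \eqref{eq:family}, this is $L_{N+1/q}$.
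\end{proof}

\part{Alternating surgeries}

\section{Knots from unknotting crossings}\label{sec:D}
Let $c$ be an unknotting crossing in a reduced alternating knot diagram $D$. After changing $c$, a small ball around it lifts to a solid torus in the double branched cover of the unknot. Its core is a knot $K_{(D,c)}\subset S^3$. By the Montesinos trick, changing $c$ back exhibits $\Sigma(D)$ as surgery on $K_{(D,c)}$ with a slope $n+\frac12$, where $|2n+1|=\det D$. For $n\geq1$, let $\D_n$ be the set of knots arising in this way with slope $n+\frac12$, and let $\D=\bigcup_{n\geq1}\D_n$. The rational tangle replacements of $c$ which keep the diagram alternating realize every slope in $I_n$ \cite[\S5]{Mc15}. Thus
\begin{equation}\label{eq:interval}
I_n\subseteq\Salt(K)\qquad\text{for all }K\in\D_n.
\end{equation}

We use two theorems of McCoy.

\begin{thm}\label{thm:mccoy}
Let $K$ be a knot and $r\in\Salt(K)$.
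\begin{enumerate}[label=(\alph*)]
\item If $K$ is non-trivial, then $1\leq|r|\leq4g(K)+3$.
\item If $n<r<n+1$ for an integer $n\geq1$, then $S^3_r(K)\cong S^3_r(K')$ for some $K'\in\D_n$.
\end{enumerate}
\end{thm}

The bounds in (a) are \cite[Proposition~1.4]{Mc15} and \cite[Theorem~1.1]{Mc17}. The slope $0$ is excluded because an alternating link of determinant zero is split, whereas $S^3_0(K)$ is irreducible \cite{Ga}. Part (b) is \cite[Theorems~1.2 and~1.3]{Mc15}, after mirroring and removing nugatory crossings.

\begin{lem}\label{lem:finite}
Each $\D_n$ is finite, and the exteriors of its members can be listed. Given $K$ and $p/q\neq0$, one can decide whether $p/q\in\Salt(K)$.
\end{lem}
\begin{proof}
We argue as in \cite[\S10]{BKM}. A connected reduced alternating diagram $D$ has at most $\det D$ crossings \cite{Cr}. To list $\D_n$, apply unknot recognition \cite{Ma} to every crossing change in every such diagram of determinant $2n+1$, and keep the pairs $(D,c)$ with positive slope. To test $p/q$, compare $S^3_{p/q}(K)$ with $\Sigma(D)$ for the finitely many such $D$ of determinant $|p|$. This is possible because the homeomorphism problem is decidable \cite{Ku}.
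\end{proof}

\begin{lem}\label{lem:interval}
Let $n\geq1$ and $p/q\in\Salt(K)\cap I_n$. If $q>Q(K,K')$ for all $K'\in\D_n$, then $K\in\D_n$, and so $I_n\subseteq\Salt(K)$. In particular, this conclusion holds whenever $\Salt(K)\cap I_n$ is infinite.
\end{lem}
\begin{proof}
Theorem~\ref{thm:mccoy}(b) gives $K'\in\D_n$ with the same $p/q$-surgery as $K$, and Theorem~\ref{thm:common} gives $K=K'$. For the last statement, an infinite subset of $I_n$ has unbounded denominators.
\end{proof}

\section{Computing \texorpdfstring{$\Salt(K)$}{Salt(K)}}\label{sec:computable}

\begin{repA}
\thmcomputable
\end{repA}
\begin{proof}
If $K$ is the unknot, return $\Q$. Otherwise $0\notin\Salt(K)$. It suffices to find the positive slopes, since the negative ones are found by treating the mirror image.

If the given diagram has $\chi$ crossings, put $R=4\chi+3$. As $g(K)\leq\chi$, all positive alternating slopes lie in $[1,R]$. Compute
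\begin{equation}\label{eq:Q}
Q=\max\{Q(K,K'):K'\in\D_1\cup\dots\cup\D_{R-1}\}.
\end{equation}
Using Lemma~\ref{lem:finite}, find the finite set $F$ of alternating slopes in $[1,R]$ with denominator at most $Q+1$. We claim that
\[
\Salt(K)\cap\Q_{>0}\;=\;F\ \cup\bigcup_{n\in\Z:\ n+\frac1{Q+1}\in F}I_n.
\]
By Lemma~\ref{lem:interval}, every interval on the right consists of alternating slopes. Conversely, a positive alternating slope outside $F$ has denominator greater than $Q$ and lies in some $I_n$ with $1\leq n<R$. By the same lemma $I_n\subseteq\Salt(K)$, so $n+\frac1{Q+1}\in F$.
\end{proof}

\section{The structure theorem}\label{sec:structure}

\subsection{The lattice of an alternating surgery}
For a connected reduced alternating diagram $D$, the manifold $\Sigma(D)$ is an L-space. It bounds a sharp negative definite $4$-manifold with intersection form $-\Lambda_D$, where the \textbf{Goeritz lattice} $\Lambda_D$ is the flow lattice of one of the two checkerboard graphs \cite{OS05,Gr13}. Every planar lattice without vectors of norm one arises in this way: contract the cut edges of a connected plane graph representing it and take the medial diagram. We need the following known results.

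\begin{thm}\label{thm:inputs}
Each knot $K$ with a positive alternating surgery has a tuple $\urho(K)$ of stable coefficients, and the following hold. Here $D$ and $D'$ are connected reduced alternating diagrams, and $n\geq1$ is an integer.
\begin{enumerate}[label=(\alph*)]
\item If $r\geq1$ and $S^3_r(K)\cong\Sigma(D)$, then $L_r(\urho(K))$ exists and is isomorphic to $\Lambda_D$.
\item $\Delta_K$ determines $\urho(K)$. Conversely, $\urho(K)$ and any one positive alternating slope determine $\Delta_K$. Moreover $2g(K)=\sum\rho_i(\rho_i-1)$.
\item If $\Lambda_D\cong\Lambda_{D'}$, then $\Sigma(D)\cong\Sigma(D')$.
\item If $n<r<n+1$ and $\Lambda_D\cong L_r(\urho)$ for some $\urho$, then $\Sigma(D)\cong S^3_r(K')$ for some $K'\in\D_n$.
\item The knot $K'$ in Theorem~\ref{thm:mccoy}(b) can be chosen with $\Delta_{K'}=\Delta_K$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are the changemaker theorem of Greene and Gibbons \cite{GrLRP,Gi}, in the form given in \cite[Theorems~1.5 and~2.7, \S2.4]{Mc17}. Part (c) is due to Greene \cite{Gr13}, and (d) is the implication (ii)$\Rightarrow$(iii) of \cite[Theorem~1.3]{Mc15}. Part (e) is \cite[Theorem~7.12]{Mc16}, where the knot is constructed by the same tangle replacement as in \cite{Mc15}.

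\begin{cor}\label{cor:same}
If $\Delta_K=\Delta_{K'}$ and $I_n\subseteq\Salt(K)\cap\Salt(K')$ for some $n\geq1$, then $K=K'$.
\end{cor}
\begin{proof}
By (a), (b) and (c), we have $S^3_r(K)\cong S^3_r(K')$ for all $r\in I_n$. Apply Theorem~\ref{thm:common}.
\end{proof}

\subsection{Slopes greater than \texorpdfstring{$N$}{N}}

\begin{lem}\label{lem:cable}
Let $K=C_{a,b}(J)$ with $a>0$. If $\Salt(K)$ contains one of $I_{ab-1}$ and $I_{ab}$, then it contains both.
\end{lem}
\begin{proof}
By \eqref{eq:cable}, surgery on $K$ with slope $ab\pm\frac1q$ is surgery on $J$ with slope $\frac ab\pm\frac1{qb^2}$. For both signs and all $q$, the latter slope lies in $I_{\lfloor a/b\rfloor}$. So $J$ has infinitely many alternating slopes in this interval, and the whole interval is alternating for $J$. This is clear for the unknot, and otherwise follows from Theorem~\ref{thm:mccoy}(a) and Lemma~\ref{lem:interval}. Hence all the slopes $ab\pm\frac1q$ are alternating for $K$. Now apply Lemma~\ref{lem:interval} to $K$.
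\end{proof}

From now on $K$, $\urho$ and $N$ are as in Theorem~\ref{thm:structure}.

\begin{lem}\label{lem:above}
Suppose that $r\in\Salt(K)$ and $r>N$. Then $r\leq N+1$, and there is a cable $K'\in\D$ with reducing slope $N$ such that $\Delta_{K'}=\Delta_K$ and $I_{N-1}\cup I_N\subseteq\Salt(K')$.
\end{lem}
\begin{proof}
Letters refer to Theorem~\ref{thm:inputs}. We first show that $r\leq N+1$ and find $K'\in\D_N$ with $\Delta_{K'}=\Delta_K$.

If $r\notin\Z$, put $n=\lfloor r\rfloor$. By (e) there is $K'\in\D_n$ with $\Delta_{K'}=\Delta_K$. Since $n+1\in\Salt(K')$, the lattice $L_{n+1}(\urho)$ is planar, and Proposition~\ref{prop:slack} gives $n=N$.

If $r\in\Z$, then Proposition~\ref{prop:slack} shows that $r=N+1$ and that every $L_{N+1/q}(\urho)$ is planar. By (d) and (a), for each $q\geq2$ there is $K'\in\D_N$ with $L_{N+1/q}(\urho(K'))\cong L_{N+1/q}(\urho)$. Some $K'$ occurs for infinitely many $q$, and for this knot $\urho(K')=\urho$ by Lemma~\ref{lem:rigid}. It shares the alternating slope $N+1$ with $K$, so $\Delta_{K'}=\Delta_K$ by (b).

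In both cases Proposition~\ref{prop:slack} gives $L_N(\urho)\cong\Lambda_{D_1}\oplus\Lambda_{D_2}\cong\Lambda_{D_1\#D_2}$, where each $D_i$ is reduced with at least two crossings, and so has $\det D_i\geq2$. By (a) and (c), $S^3_N(K')\cong\Sigma(D_1)\#\Sigma(D_2)$ is reducible. A reducing slope of a non-trivial knot which is not a cable is at most $2g-1$ \cite{MS}, whereas $N>2g(K')$ by (b). Therefore $K'=C_{a,b}(J)$, and $N$ is its unique reducing slope $ab$ \cite{Go,Sc}. Lemma~\ref{lem:cable} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
A non-trivial knot cannot have L-space surgeries of both signs \cite{OS11}, so all slopes in $\Salt(K)$ are positive. They are at least $N-1$ by Theorem~\ref{thm:inputs}(a), and at most $N+1$ by Lemma~\ref{lem:above}.

Suppose that $K\in\D$. By \eqref{eq:interval}, $\Salt(K)$ contains $I_{N-1}$ or $I_N$. If $K$ is a cable with reducing slope $N$, then Lemma~\ref{lem:cable} gives \eqref{it:cable}. If not, then $K$ has no alternating slope greater than $N$, for otherwise Corollary~\ref{cor:same} would identify $K$ with the cable of Lemma~\ref{lem:above}. This gives \eqref{it:noncable}.

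An alternating slope other than $N-1$ and $N$ is either non-integral or equal to $N+1$. Theorem~\ref{thm:inputs}(e) or Lemma~\ref{lem:above} then produces a knot in $\D$ with polynomial $\Delta_K$. This proves \eqref{it:nopoly}.

Finally, let $K\notin\D$ and $K'\in\D$ have the same Alexander polynomial. By \eqref{it:cable} and \eqref{it:noncable}, $I_{N-1}\subseteq\Salt(K')$. If $K$ has an alternating slope greater than $N$, then Corollary~\ref{cor:same} identifies $K'$ with the cable of Lemma~\ref{lem:above}, so $I_N\subseteq\Salt(K')$ as well. Either way $\Salt(K)\subseteq\Salt(K')$. Since $K\notin\D$, Lemma~\ref{lem:interval} bounds the denominators in $\Salt(K)$ by the integer \eqref{eq:Q}. This proves \eqref{it:poly}.
\end{proof}

\appendix

\section{Common surgeries with large denominator}

\subsection{The constant}
Let $K$ be a non-trivial knot. By \cite[Theorem~4.18]{Bu}, each JSJ piece of $X_K$ is hyperbolic, a torus knot exterior, a cable space or a composing space. The \textbf{outermost} piece, which contains $\partial X_K$, has one of three forms.
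\begin{itemize}
\item It is hyperbolic, and its meridional filling is $S^3$ or the exterior of an unlink.
\item It is a composing space, and its fiber is the meridian of $K$.
\item It is a cable space or a torus knot exterior, $K=C_{a,b}(J)$, and its fiber has slope $ab$ on $\partial X_K$. For a cable space, the fiber has slope $a/b$ on $\partial X_J$.
\end{itemize}

\begin{defi}\label{def:B}
Let $B(K)\geq2$ be an integer which is an upper bound for the orders of the exceptional fibers in the Seifert pieces of $X_K$, for $1/\sys(X)$ as $X$ ranges over the hyperbolic pieces, and for $|a|$ if $K=C_{a,b}(J)$. Here $\sys$ is the length of a shortest closed geodesic. For the unknot take $B(K)=2$.
\end{defi}

Such an integer can be computed from a triangulation of $X_K$. Indeed, the JSJ pieces, their Seifert invariants and their gluing maps are computable \cite{Ma,Ku}, and the systole can be computed to any precision \cite{HW,GHHT}.

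We use the following form of \cite[Theorem~7.28 and Corollary~6.13]{FPS}. See \cite[\S2.4]{SW} for the fact that other cusps may be left unfilled. The normalized length of a slope is its length on a cusp torus divided by the square root of the area of that torus.

\begin{thm}[Futer--Purcell--Schleimer]\label{thm:FPS}
Fill one cusp of a finite volume hyperbolic $3$-manifold $X$ along a slope whose normalized length $\hat L$ satisfies $\hat L\geq10.1$ and $\hat L^2\geq58+2\pi/\sys(X)$. Then the result is hyperbolic. The core of the filling is isotopic to its unique shortest closed geodesic, which has length less than $2\pi/(\hat L^2-28.78)$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:common}}

\begin{repC}
\thmcommon
\end{repC}
\begin{proof}
Every slope characterizes the unknot \cite{KMOS}, so assume that both knots are non-trivial. Put $B=\max\{B(K),B(K')\}$, so that $q>100B$.

If $K=C_{a,b}(J)$ with $J$ non-trivial and $|p-abq|=1$, we say that $K$ \emph{collapses} and set $(\hat K,\hat q)=(J,qb^2)$. Otherwise set $(\hat K,\hat q)=(K,q)$. By \eqref{eq:cable}, $M=S^3_{p/q}(K)$ is $p/\hat q$-surgery on $\hat K$. Let $X$ be the outermost piece of $X_{\hat K}$, let $Y$ be its $p/\hat q$-filling, and let $\gamma\subset Y$ be the core. Since $q\geq3$, the JSJ pieces of $M$ are $Y$ and the remaining pieces of $X_{\hat K}$ \cite[Proposition~3.6]{So}.

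Suppose that $X$ is hyperbolic. On a maximal cusp torus for $\partial X_{\hat K}$ every slope has length at least $1$, so the area $A$ is at least $\sqrt3/2$. The meridian has length at most $6$ \cite{Ag,La00} and meets $p/\hat q$ in $\hat q$ points. Thus $p/\hat q$ has length at least $\hat qA/6$ and normalized length at least $\hat q\sqrt A/6>14B$. By Theorem~\ref{thm:FPS}, $Y$ is hyperbolic and $\gamma$ is its unique shortest geodesic, of length less than $1/B$.

Suppose that $X$ is Seifert fibered. The fibration extends over $Y$, and $\gamma$ is a fiber of some order $d\geq1$. All other fibers have order at most $B$. For a composing space $d=\hat q>B$. Otherwise $d=|p-m\hat q|$, where the integer $m$ is the fiber slope. If $K$ collapses, then $d=|qb(a-mb)\pm1|\geq2q-1>B$, because $b$ does not divide $a$.

Call $\gamma$ \emph{visible} if $X$ is hyperbolic or $d>B$. We have just shown:
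\begin{equation}\label{eq:invisible}
\parbox{0.8\textwidth}{if $\gamma$ is not visible, then $K$ is a cable $C_{a,b}(J)$ which does not collapse, and $|p-abq|\leq B$.}
\end{equation}
Use primes for the corresponding objects for $K'$. Let $h\colon M\to M'$ be an orientation-preserving homeomorphism, isotoped to respect the JSJ decompositions.

\medskip\noindent\textbf{Case 1.} \emph{One of the cores, say $\gamma$, is visible.}

If $Y$ is Seifert fibered with boundary, then it is not a solid torus and it has a fiber of order $d>2$, so its fibration is unique up to isotopy \cite[Theorem~VI.18]{Ja}. No piece of $X_{K'}$ is closed, has a geodesic shorter than $1/B$, or has a fiber of order greater than $B$. Hence $h(Y)=Y'$.

We can choose $h$ so that $h(\gamma)=\gamma'$. If $Y$ is hyperbolic, then so is $X'$. By Mostow--Prasad rigidity, together with Waldhausen's theorem if $\partial Y\neq\emptyset$, we may take $h$ to be an isometry on the interior of $Y$. It then matches the shortest geodesics. If $Y$ is Seifert fibered, then so is $X'$, and we may take $h|_Y$ to preserve fibers. When $Y$ has boundary, this is the uniqueness just noted. When $Y$ is closed, it fibers over $S^2$ with three exceptional fibers, at most one of order two, and the classification of oriented Seifert manifolds applies \cite[Theorem~5.1]{JN}. The fiber $\gamma$ must go to $\gamma'$, the only fiber of $Y'$ whose order can exceed $B$.

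Now $h$ restricts to an orientation-preserving homeomorphism $X_{\hat K}\to X_{\hat K'}$ matching the filling slopes. By Gordon and Luecke \cite{GL} it preserves meridians, so $\hat K=\hat K'$ and $\hat q=\hat q'$. Thus either neither knot collapses and $K=K'$, or both collapse with $J=J'$ and $b=b'$. In the second event $|p-abq|=|p-a'bq|=1$ gives $a=a'$, and again $K=K'$.

\medskip\noindent\textbf{Case 2.} \emph{Neither core is visible.}

By \eqref{eq:invisible}, $K=C_{a,b}(J)$ and $K'=C_{a',b'}(J')$ with $q|ab-a'b'|\leq2B$. Hence $ab=a'b'$. The knot $J$ is trivial exactly when $M$ has no JSJ torus, so $J$ and $J'$ are both trivial or both non-trivial.

Suppose that they are trivial. As in \cite{NZ}, we use the Casson--Walker invariant. Its surgery formula shows that knots with the same non-zero surgery have the same value of $\Delta''(1)$ \cite{BL}. For the torus knots $K$ and $K'$ this reads $(a^2-1)(b^2-1)=(a'^2-1)(b'^2-1)$. Together with $ab=a'b'$, it gives $K=K'$.

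Suppose that they are non-trivial. Then $M=Y\cup X_J$, and $Y$ fibers over a disk with two exceptional fibers. Such a fibration is unique up to isotopy, and the same holds for $Y'$. If $h(Y)=Y'$, then $h$ maps $X_J$ to $X_{J'}$ and the fiber slope $a/b$ to $a'/b'$. By \cite{GL}, $J=J'$ and $a/b=a'/b'$, so $K=K'$.

It remains to exclude $h(Y)\neq Y'$. In that event $h(Y)$ is a Seifert piece of $X_{J'}$ with one boundary component, so it is the exterior of a torus knot $T$. The complementary solid torus $V\subset S^3$ contains a neighbourhood of $J'$, so the winding number $w$ of $K'$ in $V$ is a multiple of $b'$. Let $Z$ be the result of $p/q$-surgery on $K'$ in $V$. Its first homology is generated by the meridian $\mu_{K'}$ and the longitude $\lambda_T$, with the single relation $p\mu_{K'}+qw\lambda_T=0$, and we have $\mu_T=w\mu_{K'}$. But $Z=h(X_J)$ is a knot exterior. Therefore $\gcd(p,w)=1$, and the primitive null-homologous class $p\mu_T+qw^2\lambda_T$ is $\pm h(\lambda_J)$.

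The fiber of $Y$ meets $\lambda_J$ in $|a|$ points, and $h$ sends it to the fiber of $X_T$, which has some integer slope $m$. Thus $|p-mqw^2|=|a|\leq B$. Since also $|p-a'b'q|\leq B$, we obtain $mw^2=a'b'$. As $b'$ divides $w$, it follows that $b'$ divides $a'$. This contradicts $\gcd(a',b')=1$ and $b'\geq2$.
\end{proof}

\end{document}
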